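# Fisher information and convergence to infinitely divisible laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** For sums of independent random vectors, weak convergence implies convergence in Fisher information, provided that the information stays bounded when some fixed positive fraction of the summands is deleted at random. No moments are assumed and the limit law is arbitrary. We deduce a sharp threshold for convergence to Lévy processes, and characterize stochastic compactness and attraction to the normal law by entropy and Fisher information.

## 1. Introduction

Let $X_{n1},\dots,X_{nk_n}$ be independent random vectors in $\mathbb R^d$, where $k_n\to\infty$, and suppose that
$$Z_n=X_{n1}+\dots+X_{nk_n}-a_n\Rightarrow Z .$$
The array is called infinitesimal if $\max_k\mathbf P\{|X_{nk}|>\varepsilon\}\to0$ for all $\varepsilon>0$. The limits of such arrays are exactly the infinitely divisible laws.

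If $X$ has a density $p$ with $\sqrt p$ in the Sobolev space $W^{1,2}(\mathbb R^d)$, its score, Fisher information matrix and Fisher information are
$$\rho_X=\frac{\nabla p}{p},\qquad J(X)=\mathbf E\,\rho_X(X)\rho_X(X)^T,\qquad I(X)=\operatorname{tr}J(X)=4\int|\nabla\sqrt p|^2 .$$
For all other $X$, let $I(X)=\infty$. We say that $Z_n$ *converges to $Z$ in Fisher information* if $Z_n\Rightarrow Z$ and $I(Z_n)\to I(Z)<\infty$. Equivalently, the square roots of the densities converge in $W^{1,2}$. If $Z$ has a positive density and the variables $|\rho_Z(Z_n)|^2$ are uniformly integrable, this also gives
$$I(Z_n\|Z)=\mathbf E\,|\rho_{Z_n}(Z_n)-\rho_Z(Z_n)|^2\to0 .$$

For normalized sums of one i.i.d. sequence on the line, such convergence was proved by Johnson and Barron [15] under finite variance, and by Bobkov, Chistyakov and Götze [5] for non-extremal stable limits. Sobolev convergence of square roots in the central limit theorem goes back to Lions and Toscani [17]. Later work includes rates of normal approximation [4, 8] and Toscani's fractional Fisher information [21]. Chen, Chen, Wang and Xu [7] bound $I(Z_n)$ uniformly in certain multivariate stable domains of attraction.

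Those results concern normal or stable limits. We prove a principle that involves neither the limit law nor the tails of the summands.

For a sum $S=X_1+\dots+X_n$ and a set $A\subset\{1,\dots,n\}$, write $S_A=\sum_{k\in A}X_k$. Subsums of the $n$th row of the array are denoted by $S_{n,A}$. Let $\mathbf P_q$ be the law of a random set that contains each index independently with probability $q$. The number $I(S_A)$ is always computed with $A$ fixed.

**Theorem 1.1.** *Assume that $Z_n\Rightarrow Z$ and that, for some $q<1$,*
$$\lim_{K\to\infty}\limsup_{n\to\infty}\mathbf P_q\{I(S_{n,A})>K\}=0.\tag{1.1}$$
*Then $Z_n$ converges to $Z$ in Fisher information.*

The statement is false for $q=1$, even for i.i.d. rows and a normal limit (Remark 6.1). The theorem follows from a dimension-free inequality. For $S,T$ with densities $p,r$, put
$$H^2(S,T)=\int(\sqrt p-\sqrt r)^2,\qquad \mathcal F(S,T)=4\int|\nabla\sqrt p-\nabla\sqrt r|^2 .$$

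**Theorem 1.2.** *Let $\frac12\le q<1$ and $\varepsilon\le\frac12$. If $S$ and $T$ are sums of independent random vectors with $\mathbf P_q\{I(S_A)>K\}\le\varepsilon$ and $\mathbf P_q\{I(T_A)>K\}\le\varepsilon$, then*
$$\mathcal F(S,T)\le600\,K\,\big(H^2(S,T)+\varepsilon\big)^\gamma,\qquad\gamma=\frac{\log q}{\log(q(1-q))}.$$

The extra regularity of a convolution of two or more densities with finite Fisher information is known [2, 4, 5]. It corresponds to $q=\frac12$. The point here is that an arbitrarily small surplus of summands suffices.

To obtain explicit conditions, let $f_{nk}$ be the characteristic function of $X_{nk}$, and put
$$\Lambda_n(u)=\frac12\sum_{k=1}^{k_n}\big(1-|f_{nk}(u)|^2\big).$$

**Definition 1.3.** The array is *regular* if there are $m_n=o(k_n)$ and $K_n=e^{o(k_n)}$ such that, for large $n$, every sum of $m_n$ members of the $n$th row has Fisher information at most $K_n$. The *index* of an array is
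$$\kappa=\inf\ \liminf_{n\to\infty}\frac{\Lambda_n(u_n)}{\log|u_n|},$$
where the infimum is over all sequences with $|u_n|\to\infty$ and $\log|u_n|=o(k_n)$.

For a regular infinitesimal array with $\kappa>2+d/2$, weak convergence implies convergence in Fisher information (Proposition 5.2). More can be said when each row is part of an infinite i.i.d. sequence. Put $Z_n(t)=\sum_{k\le tk_n}X_{nk}$ and assume that $Z_n(1)$ converges weakly. It is classical that the array is then infinitesimal and that $Z_n(t)\Rightarrow L_t$ for a Lévy process $L$.

**Theorem 1.4.** *In this setting there is a critical time $\tau\in[0,\infty]$ with the following properties.*

*(a) For $t>\tau$, $Z_n(t)$ converges to $L_t$ in Fisher information. For $t<\tau$, $\limsup_n I(Z_n(t))=\infty$.*

*(b) Always $\tau\ge1/\kappa$. If the array is regular, then $\tau\le(2+d/2)/\kappa$.*

*(c) Convergence in Fisher information holds for all $t>0$ if and only if the array is regular and $\kappa=\infty$.*

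The condition $\kappa=\infty$ is a uniform version of the Hartman–Wintner condition, which characterizes smoothness of a single Lévy process at all times (Knopova and Schilling [16]).

Finally, let $S_n=X_1+\dots+X_n$ for one i.i.d. sequence. Following Feller [11] and Griffin [12], call $(S_n)$ *stochastically compact* if, for some invertible matrices $B_n$ and vectors $a_n$, the sequence $B_n(S_n-a_n)$ is tight and none of its limit laws is carried by a hyperplane. This class contains the domains of attraction of all full stable and operator-stable laws. Denote the entropy by $h(X)=-\int p\log p$ and the entropy power by $N(X)=e^{2h(X)/d}/(2\pi e)$. Put
$$Q(X)=\sup_x\mathbf P\{X\in x+[0,1]^d\}.$$

**Theorem 1.5.** *Assume that $I(S_{n_0})<\infty$ for some $n_0$, and let $J_n=J(S_n)$. The following are equivalent:*

*(a) $(S_n)$ is stochastically compact;*

*(b) $\limsup_n N(S_n)(\det J_n)^{1/d}<\infty$;*

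*(c) $\liminf_n Q(J_n^{1/2}S_n)>0$.*

*In that case one may take $B_n=J_n^{1/2}$. For any normalization as in (a), every weakly convergent subsequence converges in Fisher information, and its entropies converge to the entropy of the limit.*

Thus $J_n^{-1}$ can replace the covariance matrix whenever the sums admit a non-degenerate affine normalization at all.

**Corollary 1.6.** *Assume that $I(S_{n_0})<\infty$. Then $B_n(S_n-a_n)$ converges weakly to the standard normal law, for some $B_n$ and $a_n$, if and only if $N(S_n)(\det J_n)^{1/d}\to1$.*

This includes infinite variance, where the relative Fisher information is infinite for every $n$. Classical descriptions of this domain of attraction and of stochastic compactness are in [14, 12]. Related results are the characterization of scaling of Lévy processes by the maximum of the density [13], and the moment-free stability of the entropy power inequality [9].

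Section 2 collects preliminaries. Sections 3 and 4 prove Theorems 1.1 and 1.2. Characteristic functions enter in Section 5, and Theorem 1.4 is proved in Section 6. Sections 7 and 8 treat the two directions of Theorem 1.5. The letters $C,c$ denote positive constants independent of $n$.

## 2. Basic properties of Fisher information

The facts in this paragraph are standard; see [3, 4, 20]. If $I(X)<\infty$, then $p\in W^{1,1}$ and $\nabla p=\rho_Xp$, where we set $\rho_X=0$ on $\{p=0\}$. For $Y$ independent of $X$,
$$\rho_{X+Y}(X+Y)=\mathbf E[\rho_X(X)\mid X+Y],\tag{2.1}$$
so $J(X+Y)\le J(X)$. The functional $I$ is convex under arbitrary mixtures, and $J(BX+a)=B^{-T}J(X)B^{-1}$. Once a coordinate axis is fixed, we use versions of Sobolev functions that are locally absolutely continuous on almost every line parallel to it.

Cauchy's inequality gives $\int|\langle z,\nabla p\rangle|\le\langle J(X)z,z\rangle^{1/2}$. Hence the density $p_e$ of $\langle e,X\rangle$, for $|e|=1$, and the characteristic function $f$ of $X$ satisfy
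$$\|p_e\|_\infty\le\langle J(X)e,e\rangle^{1/2},\qquad|f(u)|\le\frac{\sqrt{I(X)}}{|u|}.\tag{2.2}$$
In particular, $J(X)$ is positive definite. We also get $\|p(\cdot+z)-p\|_1\le\langle J(X)z,z\rangle^{1/2}$. If $G$ is standard normal and $\varphi_\sigma$ is the density of $\sigma G$, averaging over $z$ yields
$$\|p*\varphi_\sigma-p\|_1\le\sigma\sqrt{I(X)}.\tag{2.3}$$

**Proposition 2.1.** *Let $X,Y$ have densities $p,r$ with Fisher information at most $K$, and let $\ell$ be the Lévy–Prokhorov distance between their laws. Then*
$$H^2(X,Y)\le\|p-r\|_1\le3K^{1/4}\sqrt\ell+2\ell .$$

*Proof.* By Strassen's theorem, $X$ and $Y$ can be coupled so that $\mathbf P\{|X-Y|>\ell\}\le\ell$. Since $\|\varphi_\sigma(\cdot+z)-\varphi_\sigma\|_1\le|z|/\sigma$, we have $\|(p-r)*\varphi_\sigma\|_1\le\ell/\sigma+2\ell$. Apply (2.3) to both densities with $\sigma=K^{-1/4}\sqrt\ell$. ∎

**Proposition 2.2.** *$Z_n$ converges to $Z$ in Fisher information if and only if their densities satisfy $\sqrt{p_n}\to\sqrt\psi$ in $W^{1,2}$. In that case $J(Z_n)\to J(Z)$. If moreover $\psi>0$ and the variables $|\rho_Z(Z_n)|^2$ are uniformly integrable, then $I(Z_n\|Z)\to0$.*

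*Proof.* Under convergence in Fisher information, Proposition 2.1 gives $\sqrt{p_n}\to\sqrt\psi$ in $L^2$. The gradients then converge weakly in $L^2$ and their norms converge, so they converge strongly. The converse and the convergence of $J$ are immediate. Finally,
$$I(Z_n\|Z)^{1/2}\le\mathcal F(Z_n,Z)^{1/2}+\|\rho_Z(\sqrt{p_n}-\sqrt\psi)\|_2.\tag{2.4}$$
For every $\lambda>0$, the square of the last norm is at most $\lambda^2H^2(Z_n,Z)+\int_{|\rho_Z|>\lambda}|\rho_Z|^2(p_n+\psi)$. ∎

## 3. Classes of sums and an interpolation inequality

Fix $q\in[\frac12,1)$ and define $\theta\in(0,1]$ by $(1-q)^\theta=q$. The exponent in Theorem 1.2 is then $\gamma=\theta/(1+\theta)$.

**Definition 3.1.** For $K>0$, $M\ge1$ and $\varepsilon\ge0$, let $\mathfrak S(K,M,\varepsilon)$ be the class of finite sums $S$ of independent random vectors such that
$$\mathbf P_q\{I(S_A)\le K\}\ge\tfrac12,\qquad\mathbf P_q\{I(S_A)>MK\}\le\varepsilon .$$

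Write $I_i=J_{ii}$. For $S$ in this class, put
$$a_i(S)=\mathbf E_q\big[I_i(S_A)\mid I(S_A)\le K\big]+\frac1M\,\mathbf E_q\big[I_i(S_A);\ I(S_A)\le MK\big].$$
Then
$$I_i(S)\le a_i(S),\qquad\sum_{i=1}^da_i(S)\le2K.\tag{3.1}$$

We work with one coordinate $i$ at a time, and a prime denotes $\partial/\partial x_i$. In the next two lemmas, $S\in\mathfrak S(K,M,\varepsilon)$ has density $p$, $\rho=p'/p$, and $a\ge a_i(S)$. The norm $\|\cdot\|$ is that of $L^2(p)$.

**Lemma 3.2.** *Let $g$ be locally absolutely continuous on almost every line parallel to the $i$th axis, with $g,g'\in L^2(p)$. Then*
$$\Big(\int\rho\,g'p\Big)^2\le2a\,\|g'\|^{2(1-\theta)}\big(Ma\|g\|^2+\varepsilon\|g'\|^2\big)^\theta.\tag{3.2}$$

The use of scores of overlapping subsums together with an orthogonal decomposition comes from [1, 19]. Here we apply it to a subsum and to its complement, and interpolate between the two estimates.

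*Proof.* Put $W=g'(S)$ and $X_A=(X_k)_{k\in A}$. The Hoeffding decomposition writes $W=\sum_BW_B$ as an orthogonal sum over sets of indices, with $\mathbf E[W\mid X_A]=\sum_{B\subset A}W_B$. Hence
$$\Phi(t):=\mathbf E_t\,\mathbf E\big(\mathbf E[W\mid X_A]\big)^2=\sum_Bt^{|B|}\,\mathbf EW_B^2 .$$
We have $\Phi(1)=\|g'\|^2$, and by Hölder's inequality
$$\Phi(q)\le\Phi(1)^{1-\theta}\,\Phi(1-q)^\theta.\tag{3.3}$$

Suppose that $I(S_A)<\infty$. Let $p_A$ be the density of $S_A$ and $\rho_A=p_A'/p_A$. By (2.1),
$$\int\rho\,g'p=\mathbf E\,\rho_A(S_A)W=\mathbf E\big[\rho_A(S_A)\,\mathbf E[W\mid X_A]\big].$$
Average this identity over $A$, conditionally on the event $\{I(S_A)\le K\}$. That event has probability at least $\frac12$, so Cauchy's inequality gives
$$\Big(\int\rho\,g'p\Big)^2\le2a\,\Phi(q).\tag{3.4}$$

Next, for almost every value $y$ of $S-S_A$, both $g(\cdot+y)$ and $g'(\cdot+y)$ lie in $L^2(p_A)$. The product $g(\cdot+y)p_A$ and its derivative are then integrable, and integration by parts gives
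$$\mathbf E[W\mid X_{A^c}]=-\mathbf E[\rho_A(S_A)\,g(S)\mid X_{A^c}].$$
Since $S_A$ is independent of $X_{A^c}$, the second moment of this variable is at most $I_i(S_A)\|g\|^2$. Use this bound when $I(S_A)\le MK$, and the trivial bound $\|g'\|^2$ otherwise. As $A^c$ has law $\mathbf P_{1-q}$, we obtain
$$\Phi(1-q)\le Ma\|g\|^2+\varepsilon\|g'\|^2 .$$
Together with (3.3) and (3.4), this proves (3.2). ∎

Inequality (3.2) extends to limits of pairs $(g,g')$ in $L^2(p)\times L^2(p)$. Its first consequence is a tail bound for the score.

**Lemma 3.3.** *If $s>0$, $s\ge\varepsilon$ and $\lambda^2=Ma/s$, then*
$$\int(|\rho|-\lambda)_+^2\,p\le2a\,s^\theta .$$

*Proof.* Let $w$ be the convolution of $p$, in the $i$th variable, with $\frac\lambda2e^{-\lambda|x_i|}$. Discard the lines on which $p$ vanishes identically. On almost every remaining line, $p$ tends to zero at infinity, $w$ is positive and of class $C^2$, and $w$ has the same integral as $p$. Moreover, $w''=\lambda^2(w-p)$. The function $\zeta=w'/w$ therefore satisfies
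$$|\zeta|\le\lambda,\qquad\zeta'+\zeta^2=\lambda^2(1-p/w).$$
Integrate by parts on each line, first over finite intervals. The boundary terms $\zeta p$ vanish in the limit, and we get
$$\int\zeta(\rho-\zeta)p=\lambda^2\chi,\qquad\text{where }\ \chi=\int\Big(\frac{p^2}w-p\Big)=\int\frac{(p-w)^2}w .$$
In particular, $\chi$ is finite.

Take $g=\log(p/w)$ and $g'=\rho-\zeta$. Since $x\log^2x\le(x-1)^2$, we have $\|g\|^2\le\chi$. To see that (3.2) applies, use $g_\eta=\log(\eta+p/w)$, whose derivative is $(\rho-\zeta)p/(p+\eta w)$. As $\eta\downarrow0$, the pair $(g_\eta,g_\eta')$ converges to $(g,g')$ in $L^2(p)$ by dominated convergence.

Now put
$$\mathcal E=\int\rho\,g'p=\|g'\|^2+\lambda^2\chi .$$
By the choice of $\lambda$, we have $Ma\|g\|^2+\varepsilon\|g'\|^2\le s\mathcal E$. Thus (3.2) gives $\mathcal E^2\le2a\,\mathcal E^{1-\theta}(s\mathcal E)^\theta$, that is, $\mathcal E\le2as^\theta$. It remains to note that $(|\rho|-\lambda)_+\le|g'|$. ∎

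For a Lévy process, finite Fisher information at one time thus forces score moments of some order above two at every later time.

**Corollary 3.4.** *Let $L$ be a Lévy process in $\mathbb R^d$ with $I(L_t)=K<\infty$. If $qt'>t$, then*
$$\mathbf P\big\{|\rho_{L_{t'}}(L_{t'})|>x\sqrt{8K}\big\}\le2x^{-2-2\theta}\qquad(x>0).$$

*Proof.* Dividing $[0,t']$ into many equal intervals shows that $L_{t'}\in\mathfrak S(K,1,\varepsilon)$ for every $\varepsilon>0$. Apply Lemma 3.3 in each coordinate with $a=a_i(L_{t'})$ and $s=x^{-2}$. By (3.1) and the triangle inequality in $\mathbb R^d$,
$$\mathbf E\big(|\rho_{L_{t'}}(L_{t'})|-x\sqrt{2K}\big)_+^2\le4Kx^{-2\theta}.$$
Markov's inequality finishes the proof. ∎

## 4. Continuity of Fisher information. Proofs of Theorems 1.1 and 1.2

Theorem 1.2 is the case $M=1$ of the following statement.

**Proposition 4.1.** *If $S,T\in\mathfrak S(K,M,\varepsilon)$, then*
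$$\mathcal F(S,T)\le600\,K\big(MH^2(S,T)+\varepsilon\big)^\gamma .$$

*Proof.* Put $H=H(S,T)$ and $\delta=MH^2+\varepsilon$. The case $\delta=0$ is trivial, and $\mathcal F(S,T)\le4K$ always holds. So assume that $0<\delta\le1$.

Let $u^2,v^2$ be the densities of $S,T$, with $u,v\ge0$. Fix $i$ and let $a=a_i(S)+a_i(T)$. Denote the $i$th components of the two scores by $\rho_1,\rho_2$, so that $2u'=u\rho_1$ and $2v'=v\rho_2$.

We first compare the scores where the densities are comparable. Put
$$U=\{u/2<v<2u\},\qquad R=\int_Uuv\,(\rho_1-\rho_2)^2 .$$
By (3.1), $R\le4a$. Let $\Pi(x)$ be the point of $[\frac12,2]$ nearest to $x$, and define
$$g_1=1-\Pi(v/u),\qquad g_1'=\frac v{2u}(\rho_1-\rho_2)1_U .$$
Inequality (3.2) for $S$ applies to this pair. Indeed, the bounded functions $g_{1,\eta}=1-\Pi(v/(u+\eta))$ satisfy $u|g_{1,\eta}'|\le|v'|+2|u'|$. They converge, with their derivatives, almost everywhere on $\{u>0\}$. Here we use that $uv'=vu'$ almost everywhere on each level set of $v/u$.

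Define $g_2$ symmetrically for $T$. With norms in $L^2(u^2)$ and $L^2(v^2)$, respectively,
$$\|g_j\|^2\le H^2,\qquad\|g_j'\|^2\le R/2\le2a,$$
while
$$\int\rho_1g_1'\,u^2+\int\rho_2g_2'\,v^2=R/2 .$$
One of the last two integrals is at least $R/4$. By (3.2),
$$(R/4)^2\le2a\,(R/2)^{1-\theta}(2a\delta)^\theta,$$
and therefore $R\le16a\delta^\gamma$.

Now take $s=\delta^{1/(1+\theta)}\ge\varepsilon$ and $\lambda^2=Ma/s$. Then $\lambda^2H^2\le a\delta^\gamma$ and $s^\theta=\delta^\gamma$. On $U$, write
$$u\rho_1-v\rho_2=v(\rho_1-\rho_2)+(u-v)\rho_1$$
and use $|u-v|\le u$. Outside $U$, use $u+v\le3|u-v|$. In both cases
$$|u\rho_1-v\rho_2|\le v|\rho_1-\rho_2|1_U+3\lambda|u-v|+u(|\rho_1|-\lambda)_++v(|\rho_2|-\lambda)_+ .$$
Lemma 3.3 now yields
$$\|u\rho_1-v\rho_2\|_{L^2(dx)}\le\sqrt{2R}+3\lambda H+2\sqrt{2as^\theta}\le12\sqrt{a\delta^\gamma}.$$
Square and sum over $i$. By (3.1), the values of $a$ add up to at most $4K$. ∎

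*Proof of Theorem 1.1.* Adding an independent summand does not increase $I$, so we may assume that $q\ge\frac12$. Absorb $a_n$ into one summand.

By (1.1), there is a $K$ with the following property: for every $\varepsilon>0$ there is an $M$ such that $Z_n\in\mathfrak S(K,M,\varepsilon)$ for all large $n$. In particular, $I(Z_n)\le K$ for large $n$. Proposition 2.1 gives $H(Z_n,Z_m)\to0$ as $n,m\to\infty$, and then Proposition 4.1 gives
$$\limsup_{n,m\to\infty}\mathcal F(Z_n,Z_m)\le600K\varepsilon^\gamma .$$
Since $K$ does not depend on $\varepsilon$, the square roots of the densities form a Cauchy sequence in $W^{1,2}$. The square of its limit is a density of $Z$. ∎

**Remark 4.2.** Condition (1.1) holds for every infinitesimal array with $\liminf_n\sum_k1/I(X_{nk})>0$. Indeed, Stam's inequality [20] gives $1/I(S_{n,A})\ge\sum_{k\in A}1/I(X_{nk})$. The terms tend to zero uniformly by (2.2), so Chebyshev's inequality applies. In particular, Lindeberg's theorem holds in Fisher information whenever the products $I(X_{nk})\operatorname{Var}X_{nk}$ are bounded.

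## 5. Bounds in terms of characteristic functions

For heavy tails, Stam's inequality is too weak to give (1.1). We use a Sobolev bound instead; related bounds are in [3]. Write $\|v\|_{(s)}^2=\int(1+|u|^2)^s|\hat v(u)|^2\,du$.

**Lemma 5.1.** *Let $s>2$. If $V$ has a smooth density $v$ and $\mathbf Ee^{|V|}\le C_0$, then $I(V)\le C(1+\|v\|_{(s)})$, where $C$ depends only on $d,s,C_0$.*

*Proof.* Let $w\ge0$ be smooth and compactly supported, and let $\eta>0$. As in [18], integration by parts in one coordinate gives
$$\int\frac{w'^4}{(w+\eta)^2}=3\int\frac{w'^2w''}{w+\eta}.$$
Thus $\|w'^2/(w+\eta)\|_2\le3\|w''\|_2$. If $w$ is supported in a cube of fixed size, it follows that $\int_{w>0}w'^2/w\le C\|w''\|_2$.

Take a smooth partition of unity formed by the integer translates of one nonnegative compactly supported function. Write accordingly $v=\sum_{j\in\mathbb Z^d}v_j$. Then $\|v_j\|_{(s)}\le C\|v\|_{(s)}$ and $|\hat v_j|\le\int v_j\le Ce^{-|j|}$. Splitting Plancherel's integral at $|u|=T$ gives
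$$\|v_j''\|_2^2\le C\big(e^{-2|j|}T^{d+4}+T^{4-2s}\|v\|_{(s)}^2\big).$$
With $T^{d+4}=e^{|j|}$, we get $\|v_j''\|_2\le Ce^{-c|j|}(1+\|v\|_{(s)})$. Finally, $v'^2/v\le\sum_jv_j'^2/v_j$ by Cauchy's inequality. Sum over $j$ and over the coordinates. ∎

The truncation in the next proof is a version of the binomial decomposition in [5].

**Proposition 5.2.** *Let the array be infinitesimal and regular, with $\kappa>2+d/2$. If $Z_n\Rightarrow Z$, then $Z_n$ converges to $Z$ in Fisher information.*

*Proof.* Choose $b<\kappa$, $q\in[\frac12,1)$ and $s>2$ with $qb>s+d/2$. We may assume that $K_n\ge e$ in Definition 1.3. Put
$$T_n=\exp\sqrt{k_n\log K_n},\qquad\sigma_n=T_n^{-1/2}.$$
Then $\log K_n=o(\log T_n)$ and $\log T_n=o(k_n)$. Moreover,
$$\Lambda_n(u)\ge b\log|u|-C\qquad(1\le|u|\le T_n).\tag{5.1}$$
Indeed, violations with $C\to\infty$ would have $|u|\to\infty$ and $n\to\infty$, forcing $\kappa\le b$.

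*Step 1: truncation.* By tightness, $2\Lambda_n(u)\le-\log\prod_k|f_{nk}(u)|^2\le C$ on a fixed ball around the origin. Averaging over that ball gives
$$\sum_k\mathbf E\min\{|\widetilde X_{nk}|^2,1\}\le C,$$
where a tilde denotes the difference of two independent copies.

Let $\delta_k=\mathbf P\{|X_{nk}|>1\}$. Let $Y_k$ have the law of $X_{nk}$ given $|X_{nk}|\le1$, with characteristic function $g_k$. For large $n$ we have $\mathbf P\{|X_{nk}|\le\frac12\}\ge\frac12$ for all $k$, so the last bound implies
$$\sum_k\delta_k\le C,\qquad\sum_k\mathbf E|Y_k-\mathbf EY_k|^2\le C .$$
Consequently, the vectors
$$V_B=\sum_{k\in B}(Y_k-\mathbf EY_k)+\sigma_nG,$$
with all terms independent, satisfy $\mathbf Ee^{|V_B|}\le C$ uniformly in $B$ and $n$.

Condition on $A$ and on $B=\{k\in A:|X_{nk}|\le1\}$. By convexity and monotonicity of $I$,
$$\mathbf E_q\,I(S_{n,A}+\sigma_nG)\le\mathbf E_B\,I(V_B),$$
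where $B$ contains each $k$ independently with probability $q(1-\delta_k)$.

Let $v_B$ be the density of $V_B$. From $1-|f_{nk}(u)|^2=\mathbf E(1-\cos\langle u,\widetilde X_{nk}\rangle)$ we get $1-|f_{nk}|^2\le(1-\delta_k)(1-|g_k|^2)+4\delta_k$. Therefore
$$\mathbf E_B|\hat v_B(u)|^2=e^{-\sigma_n^2|u|^2}\prod_k\Big(1-q(1-\delta_k)\big(1-|g_k(u)|^2\big)\Big)\le Ce^{-\sigma_n^2|u|^2-2q\Lambda_n(u)}.$$
By (5.1), this is at most $C|u|^{-2qb}$ for $1\le|u|\le T_n$. It is at most $Ce^{-|u|}$ for $|u|>T_n$. Hence $\mathbf E_B\|v_B\|_{(s)}^2\le C$, and Lemma 5.1 gives
$$\mathbf E_q\,I(S_{n,A}+\sigma_nG)\le C.\tag{5.2}$$

*Step 2: convergence with noise.* Put $\bar X_{nk}=X_{nk}+2\sigma_nk_n^{-1/2}G_k$, with independent standard normal $G_k$. The corresponding sums $\bar Z_n$ have the law of $Z_n+2\sigma_nG$, so $\bar Z_n\Rightarrow Z$.

We have $\mathbf P_q\{|A|<k_n/4\}\le e^{-k_n/8}$. When $|A|\ge k_n/4$, we have $I(\bar S_{n,A})\le I(S_{n,A}+\sigma_nG)$. By (5.2) and Markov's inequality, the new array satisfies (1.1). Hence $\bar Z_n$ converges to $Z$ in Fisher information.

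*Step 3: removing the noise.* For large $n$, regularity gives $I(\bar S_{n,A})\le I(S_{n,A})\le K_n$ whenever $|A|\ge k_n/4$. By (2.3), $H^2(Z_n,\bar Z_n)\le2\sigma_n\sqrt{K_n}\to0$. By Theorem 1.2,
$$\mathcal F(Z_n,\bar Z_n)\le600K_n\big(2\sqrt{K_n/T_n}+e^{-k_n/8}\big)^\gamma\to0 .$$
Proposition 2.2 completes the proof. ∎

## 6. The critical time. Proof of Theorem 1.4

Define
$$\tau=\inf\{t>0:\ \limsup_nI(Z_n(t))<\infty\}.$$

(a) Only the case $t>\tau$ needs proof. Choose $t'<t$ with $I(Z_n(t'))\le K$ for large $n$, and take $q\in(t'/t,1)$. With $\mathbf P_q$-probability tending to one, a subset of $\{1,\dots,\lfloor tk_n\rfloor\}$ has at least $t'k_n$ elements. The corresponding subsum then has Fisher information at most $K$. Theorem 1.1 applies.

(b) If $I(Z_n(t))\le K$, then (2.2) gives $|f_{n1}(u)|^{2tk_n}\le K/|u|^2$. Hence
$$\Lambda_n(u)\ge\frac{k_n}2\Big(1-\exp\Big\{-\frac{\log(|u|^2/K)}{tk_n}\Big\}\Big).$$
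Along any sequence allowed in Definition 1.3, the right-hand side is asymptotic to $t^{-1}\log|u_n|$. So $\kappa\ge1/t$ for all $t>\tau$.

For the upper bound, the array with rows of length $\lfloor tk_n\rfloor$ has index $t\kappa$, and it is regular if the original array is. Apply Proposition 5.2.

(c) Sufficiency follows from (a) and (b). Conversely, convergence for all $t$ gives $\tau=0$, and hence $\kappa=\infty$. For each fixed $j$, it also gives $I(Z_n(1/j))\le k_n$ for large $n$. Letting $j=j_n\to\infty$ slowly enough proves regularity, with $m_n=\lfloor k_n/j_n\rfloor$ and $K_n=k_n$. ∎

**Remark 6.1.** At $t=\tau$ the information may be bounded without converging to that of the limit. Let $d=1$, $k_n=n$, $\lambda=\log n$ and $\sigma^2=e^{-\lambda}$. Consider the centered Lévy process with Gaussian variance $\sigma^2$ and with jumps at rate $\lambda$, each normal with mean $2/\sqrt\lambda$ and variance $1/\lambda$. Let $X_{nk}$ be its increments over intervals of length $1/n$.

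Then $Z_n=Z_n(1)$ converges weakly to the normal law with variance $5$. Given that the number $\nu$ of jumps equals $j$, the variable $Z_n$ is normal with mean $x_0+2j/\sqrt\lambda$ and variance $\sigma^2+j/\lambda$, where $x_0=-2\sqrt\lambda$. By convexity,
$$I(Z_n)\le\mathbf E\frac1{\sigma^2+\nu/\lambda}\le1+\mathbf E\frac{2\lambda}{\nu+1}\le3 .$$

For $x\le x_0$ and $j\ge1$, the conditional density is at most $\sqrt\lambda\,e^{-j}$. These terms contribute at most $\sqrt\lambda\,e^{-\lambda(1-1/e)}=o(\sigma)$ to the density $p_n$. Thus
$$p_n(x)=\sigma\big(\varphi_1((x-x_0)/\sigma)+o(1)\big)\qquad(x\le x_0).$$
So $\sqrt{p_n}$ changes by at least $c\sqrt\sigma$ across $[x_0-\sigma,x_0]$, and the integral of its squared derivative over this interval is at least $c^2$. Since the length of the interval tends to zero, $\sqrt{p_n}$ cannot converge in $W^{1,2}$. By Theorem 1.4(a), $\tau=1$.

## 7. Stochastically compact sums

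In the last two sections $X_1,X_2,\dots$ are i.i.d. with characteristic function $f$, and $I(S_{n_0})<\infty$. In this section, $Z_n=B_n(S_n-a_n)$ is assumed to be tight, with no limit law carried by a hyperplane.

**Lemma 7.1.** *The array $X_{nk}=B_n(X_k-a_n/n)$, $k\le n$, is regular and has index $\kappa=\infty$. Moreover, there is a $\beta>0$ such that $\mathbf P\{|Z_n|>x\}\le Cx^{-\beta}$ for all large $n$ and all $x>0$.*

*Proof.* Put $\Psi=-\log|f|$ and $\|\xi\|_n=|B_n^{-T}\xi|$. For $\xi=B_n^Tu$, the characteristic function $f_n$ of $Z_n$ satisfies $-\log|f_n(u)|=n\Psi(\xi)$, and $\|\xi\|_n=|u|$.

There is an $R$ such that
$$\mathbf E\,\langle u,\widetilde Z_n\rangle^21_{\{|\widetilde Z_n|\le R\}}\ge c|u|^2$$
for all $u$ and all large $n$, since otherwise some limit law would be degenerate. As $1-\cos x\ge x^2/3$ for $|x|\le1$, this gives $-\log|f_n(u)|\ge c|u|^2$ for $|u|\le1/R$. Tightness makes the $f_n$ equicontinuous. After multiplying all $B_n$ by one constant, we therefore have
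$$c\|\xi\|_n^2\le n\Psi(\xi)\le\omega(\|\xi\|_n)\qquad(\|\xi\|_n\le1,\ n\ge n_1),\tag{7.1}$$
where $\omega$ is finite and nondecreasing, with $\omega(0+)=0$.

Choose $\delta\in(0,1)$ with $\omega(\delta)<c/2$. Then
$$\|\xi\|_m\le\delta^{-1}\|\xi\|_n\qquad(m,n\ge n_1,\ m\le2n).\tag{7.2}$$
Indeed, if $\|\xi\|_m=1$ and $\|\xi\|_n<\delta$, then (7.1) gives $c/m\le\Psi(\xi)<c/(2n)$, which is impossible. Iterating (7.2), with $1/\beta=\log_2(1/\delta)$, we obtain
$$\|\xi\|_n\le\delta^{-1}(n/m)^{1/\beta}\|\xi\|_m\qquad(n\ge m\ge n_1).\tag{7.3}$$
In particular, $I(B_nS_{n_0})\le Cn^{2/\beta}$. This proves regularity.

Let $|u|=\|\xi\|_n>1$. If $\|\xi\|_{n_1}>1$, then $\Psi(\xi)\ge c$, because $S_{n_0}$ has a density. Otherwise, let $m$ be the largest integer in $[n_1,n)$ with $\|\xi\|_m\le1$. By (7.2), $\|\xi\|_m>\delta$. Then (7.1) and (7.3) give
$$n\Psi(\xi)\ge c\delta^2\,n/m\ge c\delta^2(\delta|u|)^\beta .$$
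In both cases,
$$\Lambda_n(u)=\frac n2\big(1-e^{-2\Psi(\xi)}\big)\ge c\min\{|u|^\beta,n\}.$$
Hence $\kappa=\infty$.

Now let $0<|u|\le\delta$ and $m=\lfloor n(\delta/|u|)^\beta\rfloor\ge n$. By (7.3), $\|\xi\|_m\le1$, so
$$-\log|f_n(u)|\le\omega(1)\,n/m\le C|u|^\beta .$$
The usual truncation inequality for characteristic functions gives $\mathbf P\{|\widetilde Z_n|>x\}\le Cx^{-\beta}$. By tightness, the same bound holds for $Z_n$. ∎

To handle entropy, we use the Gagliardo–Nirenberg inequality on a unit cube $D$,
$$\int_D|w|^{2+4/d}\le C\Big(\int_Dw^2\Big)^{2/d}\int_D\big(w^2+|\nabla w|^2\big).$$
Take $w=\sqrt p$ and sum over the lattice cubes, as in Lions's concentration-compactness lemma. With Jensen's inequality, we get
$$e^{-2h(X)/d}\le\int p^{1+2/d}\le C\,Q(X)^{2/d}\big(1+I(X)\big).\tag{7.4}$$
In particular, $h(X)$ is well defined in $(-\infty,\infty]$ when $I(X)<\infty$.

**Lemma 7.2.** *If $Z_n\Rightarrow Z$ along a subsequence, then along it $Z_n$ converges to $Z$ in Fisher information and $h(Z_n)\to h(Z)<\infty$.*

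*Proof.* The first assertion follows from Lemma 7.1 and Theorem 1.4(c). In particular, the densities $p_n$ converge in $L^1$. By (7.4) they are bounded in $L^{1+2/d}$, so they also converge in $L^{1+1/d}$.

By Lemma 7.1, $\mathbf E|Z_n|^{\beta/2}\le C$. For small fixed $\eta>0$, Hölder's inequality gives
$$\int_{|x|>R}p_n^{1-\eta}\le C\Big(\int_{|x|>R}|x|^{-\beta(1-\eta)/(2\eta)}\,dx\Big)^\eta ,$$
which tends to zero as $R\to\infty$, uniformly in $n$. Since $|y\log y|\le C(y^{1-\eta}+y^{1+1/d})$, Vitali's theorem applies to $p_n\log p_n$. ∎

## 8. The converse. Proofs of Theorem 1.5 and Corollary 1.6

*Proof of Theorem 1.5.* The assertions about subsequences are Lemma 7.2.

(a) ⇒ (b). The product $N(X)(\det J(X))^{1/d}$ is invariant under invertible affine maps. By Lemma 7.2 and Proposition 2.2, every subsequence has a further subsequence along which this product has a finite limit.

(b) ⇒ (c). The vector $Y_n=J_n^{1/2}S_n$ satisfies $J(Y_n)=\mathrm{Id}$ and $N(Y_n)=N(S_n)(\det J_n)^{1/d}$. Apply (7.4).

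(c) ⇒ (a). For large $n$, choose $x_n$ with
$$\mathbf P\{Y_n\in x_n+[0,1]^d\}\ge c_0>0 .$$
We use Esseen's concentration inequality [10]: for i.i.d. real variables $\xi_k$,
$$Q(\xi_1+\dots+\xi_n)\le C\big(n\,\mathbf E\min\{(\xi_1-\xi_2)^2,1\}\big)^{-1/2},$$
with an absolute constant. Applied to each coordinate of $Y_n$, it gives
$$n\,\mathbf E\min\{|J_n^{1/2}\widetilde X_1|^2,1\}\le C\tag{8.1}$$
for all large $n$.

Fix an integer $m\ge1$. The vector $V=J_n^{1/2}S_{mn}$ is a sum of $m$ independent copies of $Y_n$. It therefore lies in some cube of side $m$ with probability at least $c_0^m$. By the first bound in (2.2), applied in every direction,
$$J_n^{-1/2}J_{mn}J_n^{-1/2}=J(V)\ge R_m^{-2}\,\mathrm{Id},\qquad R_m=m\sqrt d\,c_0^{-m}.$$
Hence $|J_n^{1/2}x|\le R_m|J_{mn}^{1/2}x|$ for all $x$. Using (8.1) at time $mn$, we find
$$n\,\mathbf P\{|J_n^{1/2}\widetilde X_1|>R_m\}\le n\,\mathbf P\{|J_{mn}^{1/2}\widetilde X_1|>1\}\le\frac Cm ,$$
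with $C$ independent of $m$.

Truncate the symmetric summands of $\widetilde Y_n$ at $R_m$. By (8.1) and Chebyshev's inequality,
$$\mathbf P\{|\widetilde Y_n|>x\}\le\frac Cm+\frac{CR_m^2}{x^2}.$$
Since $m$ is arbitrary, $\widetilde Y_n$ is tight. So is $Y_n-x_n$, because
$$c_0\,\mathbf P\{|Y_n-x_n|>x+\sqrt d\}\le\mathbf P\{|\widetilde Y_n|>x\}.$$
By (2.2), the projection of $Y_n$ on any unit vector has density at most $1$. Thus no limit law is carried by a hyperplane. This proves (a) with $B_n=J_n^{1/2}$. ∎

*Proof of Corollary 1.6.* If the normalized sums converge to the standard normal law, Theorem 1.5 and affine invariance show that the product tends to $1$.

Conversely, assume that the product tends to $1$. Center $J_n^{1/2}S_n$ at the vector of its coordinate medians. By Theorem 1.5, the resulting sequence is tight, and every limit $Z$ has $J(Z)=\mathrm{Id}$ and $N(Z)=1$. So $Z$ gives equality in Stam's inequality $N(Z)I(Z)\ge d$. By Carlen's theorem [6], equality holds only for Gaussian laws. The covariance matrix of $Z$ is then $J(Z)^{-1}=\mathrm{Id}$, and the centering makes its mean zero. Hence the whole sequence converges to the standard normal law. ∎

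**Remark 8.1.** Theorem 1.5 and Proposition 2.2 contain the convergence theorems of [15] and [5]. In the first case, the score of the limit is linear and $Z_n^2$ is uniformly integrable. In the second, with index $\alpha<2$, the score is bounded [5, (2.6)].

The paper [5] also asks how the Fisher information distance and the relative entropy $D(Z_n\|Z)$ are related for stable limits. Theorem 1.2 gives a comparison in the direction opposite to a logarithmic Sobolev inequality. Let $Z$ be non-extremal with $\alpha<2$, let $Z_n\Rightarrow Z$, and assume that $I(Z_{n_0})<\infty$. Then $\tau=0$, so $Z_n$ and $Z$, each written as a sum of $n$ i.i.d. terms, satisfy the hypotheses of Theorem 1.2 for large $n$, with $q=\frac12$, $\varepsilon=e^{-n/8}$ and a fixed $K$. By (2.4) and the inequality $H^2\le D$,
$$I(Z_n\|Z)\le C\big(\sqrt{D(Z_n\|Z)}+e^{-n/16}\big)$$
for all large $n$.
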